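\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rmS}{\mathrm S}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\title[MMP for normal varieties with pseudo-effective tangent sheaf]{The minimal model program and the Albanese map for normal projective varieties with pseudo-effective tangent sheaf}
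\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumura showed that the minimal model program decomposes a projective klt variety with pseudo-effective tangent sheaf into Fano varieties and a Q-abelian variety. We extend this decomposition to all normal projective varieties by proving that symmetric tensors lift to a dlt model. After a quasi-\'etale cover, the program always ends at the Albanese variety, and each variety in the program is flat over it, with every fiber klt and rationally connected. The last assertion is new even for klt varieties. We also determine the additional end products that occur when the program is run directly on a log canonical variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec-1}

\subsection{Motivation}

Up to a finite \'etale cover, a projective manifold with pseudo-effective tangent bundle is a smooth family of rationally connected manifolds over an abelian variety. This theorem of Hosono--Iwai--Matsumura \cite{HIM22} extends the structure theorem of \cite{DPS94} for nef tangent bundles. For a projective klt variety with pseudo-effective tangent sheaf, Matsumura \cite[Theorem 1.1]{Mat23} proved that a sequence of divisorial contractions, flips, and Mori fiber spaces leads to a Q-abelian variety, that is, to a quasi-\'etale quotient of an abelian variety.

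The klt case has been developed further since then. Iwai--Matsumura--Zhong \cite[Theorems 1.1 and 1.2]{IMZ23} treated positively curved and almost nef tangent sheaves. For pseudo-effective tangent sheaves, the strongest results we know are those of Matsumura--Zhong, which also cover compact K\"ahler varieties. They construct, on a quasi-\'etale cover, a fibration onto a torus whose \emph{very general} fiber is rationally connected and klt; see \cite[Corollary 1.8]{MZ26a} and \cite[Theorem 6.4]{MZ26b}. They prove that the fibration is flat and that \emph{every} fiber is klt when the variety has quotient singularities \cite[Theorem 1.5]{MZ26a}. The behavior of the fibers for klt varieties is part of \cite[Problem 1.4]{MZ26a}.

We address two questions left by these results. The first is whether any assumption on the singularities is needed. The second is what replaces the smoothness of the fibration in \cite{HIM22} when the singularities are not quotient singularities.

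\subsection{Main results}

Our first theorem removes the klt assumption from \cite[Theorem 1.1]{Mat23}. The canonical divisor is not even required to be $\QQ$-Cartier.

\begin{theo}\label{theo-main}
Let $X$ be a normal projective variety with pseudo-effective tangent sheaf. Then there is a sequence of projective varieties
\begin{equation}\label{tower}
X \xleftarrow{\ \mu\ } X_0 \overset{\pi_0}{\dashrightarrow} X_0' \xrightarrow{f_0} X_1 \overset{\pi_1}{\dashrightarrow} \cdots \overset{\pi_{N-1}}{\dashrightarrow} X_{N-1}' \xrightarrow{f_{N-1}} X_N
\end{equation}
with the following properties.
\begin{enumerate}
\item The morphism $\mu$ is birational. If $E$ is its reduced exceptional divisor, then $(X_0,E)$ is dlt and $T_{X_0}(-\log E)$ is pseudo-effective.
\item All $X_k$ and $X_k'$ are $\QQ$-factorial and klt, and have pseudo-effective tangent sheaf.
\item Each $\pi_k$ is a composite of divisorial contractions and flips, and each $f_k$ is a Mori fiber space.
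\item The variety $X_N$ is Q-abelian, possibly a point.
\end{enumerate}
One can take $\mu$ with $K_{X_0}+E=\mu^*K_X$ if $X$ is lc, small if $X$ is klt, and equal to the identity if $X$ is $\QQ$-factorial and klt.
\end{theo}

For a normal projective variety $X$, let $q(X)$ denote the irregularity of a resolution of $X$, and let $\widehat q(X)$ be the supremum of $q$ over the quasi-\'etale covers of $X$. The second theorem identifies the end product and describes all the fibers over it.

\begin{theo}\label{theo-alb}
Let $X$ be a normal projective variety with pseudo-effective tangent sheaf. Then $\widehat q(X)\leq \dim X$. Replace $X$ by a quasi-\'etale cover with $q(X)=\widehat q(X)$. Then every sequence \eqref{tower} as in Theorem~\ref{theo-main} has the following properties.
\begin{enumerate}
\item The variety $X_N$ is an abelian variety, namely the Albanese variety of $X_0$.
\item The induced maps $X_k\to X_N$ and $X_k'\to X_N$ are flat morphisms, and each of their scheme-theoretic fibers is a rationally connected klt variety. If $X$ is klt, the same holds for $X\to X_N$.
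\end{enumerate}
\end{theo}

The modification $\mu$ cannot be omitted. In every dimension $n\geq 3$, there is a $\QQ$-factorial lc variety with pseudo-effective tangent sheaf and numerically trivial canonical divisor that is not Q-abelian (Example~\ref{ex-join}). The third theorem says exactly what happens if the minimal model program (MMP) is started on an lc variety itself.

\begin{theo}\label{theo-lc}
Let $X$ be a projective lc variety.
\begin{enumerate}
\item Suppose that $X$ is $\QQ$-factorial and $T_X$ is pseudo-effective. Then a sequence of divisorial contractions, flips, and Mori fiber spaces starting from $X$ ends with a variety whose canonical divisor is numerically trivial. Every variety in the sequence is $\QQ$-factorial and lc, and has pseudo-effective tangent sheaf.
\item Suppose that $K_X\equiv 0$. Then $T_X$ is pseudo-effective if and only if some quasi-\'etale cover of $X$ has an open subset, with complement of codimension at least two, that is a principal $(\CC^*)^r$-bundle over an abelian variety for some $r\geq 0$.
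\end{enumerate}
\end{theo}

A resolution cannot play the role of $\mu$: the tangent sheaf of a singular Kummer surface is pseudo-effective, while that of a K3 surface is not. We use instead a model on which $K_{X_0}+E$ is non-negative over $X$. The generic semipositivity theorem of Campana--P\u aun \cite{CP19}, applied to the fibers of $E$ over $X$, shows that symmetric tensors acquire no poles along $E$ (Theorem~\ref{theo-ext}). This reduces Theorem~\ref{theo-main} to the case treated in \cite{Mat23}.

For Theorem~\ref{theo-alb}, we prove a strict slope inequality on log Fano pairs and turn it into a criterion for a Cartier divisor to be klt (Proposition~\ref{prop-plt}). We apply the criterion along a flag in the abelian variety. A determinant estimate then shows that the abelian cover of $X_N$ lifts to a quasi-\'etale cover of $X$. We do not treat the K\"ahler case, nor the question from \cite{HIM22} of whether the fibers have big anti-canonical divisor.

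Section~\ref{Sec-2} contains the results on tensors, which do not involve the pseudo-effectivity of the tangent sheaf. The three theorems are proved in Section~\ref{Sec-3}.

\subsection*{Notation}
We work over $\CC$ and follow \cite{KM98} for singularities of pairs. Varieties are irreducible and reduced, and klt or lc varieties are normal. A fibration is a projective surjective morphism with connected fibers. A quasi-\'etale cover is a finite surjective morphism of normal varieties that is \'etale in codimension one.

We write $\rmS^{[m]}\mathcal E$ for the reflexive hull of the $m$-th symmetric power of $\mathcal E$. A reflexive sheaf $\mathcal E$ on a normal projective variety is \emph{pseudo-effective} if there is an ample Cartier divisor $L$ such that $\rmS^{[m]}\mathcal E\otimes \OO(L)$ is generically globally generated for all $m\geq1$. Equivalent conditions are given in \cite[Proposition 2.4]{Mat23}.

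\section{Symmetric tensors on singular varieties}\label{Sec-2}

In this section, we bound the poles of a symmetric tensor along exceptional divisors, first on a dlt model and then on a plt blow-up.

\subsection{The divisor of a tensor}

Let $V$ be a normal variety of dimension $n$, and let $\Delta$ be a $\QQ$-divisor on $V$ with coefficients in $[0,1]$. A \emph{tensor of degree $m$} is a non-zero rational section $s$ of $T_V^{\otimes m}$. We regard symmetric and alternating tensors as special cases. For a symmetric tensor $s$ and a $1$-form $\eta$, we abbreviate $s(\eta,\dots,\eta)$ to $s(\eta)$.

Let $P$ be a prime divisor with coefficient $\delta$ in $\Delta$. Take coordinates $x_1,\dots,x_n$ at a general point of $P$ with $P=\{x_1=0\}$, and expand $s=\sum_I s_I\partial^I$ in monomials in the fields $\partial_i=\partial/\partial x_i$. If $i_1$ denotes the number of factors $\partial_1$ in $\partial^I$, we set
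\[
\ord_{P,\Delta}(s):=\min_I\,(\ord_P s_I-\delta\, i_1),
\qquad
\Div_\Delta(s):=\sum_P \ord_{P,\Delta}(s)\,P .
\]
This does not depend on the coordinates. If $\Delta$ is reduced and $s$ is symmetric, then $\Div_\Delta(s)\geq0$ if and only if $s$ is a section of $\rmS^{[m]}T_V(-\log\Delta)$.

Let $\pi\colon V'\to V$ be a finite Galois cover such that $V'$ is normal and $\pi^*\Delta$ is integral. The orbifold tangent sheaf $\mathcal T$ of \cite{CP19} is the reflexive sheaf on $V'$ generated in codimension one by the pull-backs of $x_1^\delta\partial_1,\partial_2,\dots,\partial_n$. The saturated subsheaf spanned by $\pi^*s$ in the $m$-th reflexive tensor power of $\mathcal T$ is $\OO_{V'}(\pi^*\Div_\Delta(s))$.

Part (1) of the next lemma is a restatement of a theorem of Campana--P\u aun. Part (2) is in the spirit of the generic positivity results of \cite{Ou23}.

\begin{lemm}\label{lem-slope}
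Let $(V,\Delta)$ be a projective lc pair of dimension $n\geq1$. Let $H$ be an ample divisor, and set $\gamma:=H^{n-1}$.
\begin{enumerate}
\item If $K_V+\Delta$ is pseudo-effective, then $\Div_\Delta(s)\cdot\gamma\leq0$ for every tensor $s$.
\item Suppose that $(V,\Delta)$ is klt, $M:=-(K_V+\Delta)$ is ample, and $n\geq2$. Then there is a constant $0\leq\theta<1$ such that
\[
\Div_\Delta(s)\cdot\gamma\leq\theta\, m\, M\cdot\gamma
\]
for every $m$ and every tensor $s$ of degree $m$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Take a log resolution $\rho\colon\widetilde V\to V$, and let $\widetilde\Delta$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Since $(V,\Delta)$ is lc, the divisor $K_{\widetilde V}+\widetilde\Delta$ is pseudo-effective. In this situation, \cite[Theorem 1.3]{CP19} states that every quotient of a tensor power of the orbifold cotangent bundle has non-negative degree on the pull-back of any movable class. Dualizing gives $\Div_{\widetilde\Delta}(s)\cdot(\rho^*H)^{n-1}\leq0$, and the projection formula gives (1).

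(2) The maximal destabilizing subsheaf of $\mathcal T$ with respect to $\pi^*H$ is Galois invariant. Its generic fiber is therefore spanned by linearly independent rational vector fields $w_1,\dots,w_r$ on $V$. Set $w:=w_1\wedge\dots\wedge w_r$. The maximal slope is additive under reflexive tensor products, so
\[
\Div_\Delta(s)\cdot\gamma\leq \frac mr\,\Div_\Delta(w)\cdot\gamma .
\]
It suffices to show that $\Div_\Delta(w)\cdot\gamma<r\,M\cdot\gamma$.

Let $B\sim_\QQ M$ be an effective divisor such that $(V,\Delta+B)$ is klt. A monomial of an alternating tensor contains $\partial_1$ at most once. Hence
\begin{equation}\label{eq-B}
\Div_{\Delta+B}(w)\geq\Div_\Delta(w)-B .
\end{equation}
By (1) for $(V,\Delta+B)$, we obtain $\Div_\Delta(w)\cdot\gamma\leq M\cdot\gamma$. This settles the case $r\geq2$.

Suppose that $r=1$. We may assume that $\Div_\Delta(w)\cdot\gamma>0$. Then $\Div_0(w)\cdot\gamma>0$, so the foliation spanned by $w$ has positive degree. Its leaves are algebraic by the Bogomolov--McQuillan criterion (apply \cite[Theorem 1.1]{CP19} on a resolution). As $n\geq2$, the foliation has an invariant prime divisor $P$. At a general point of $P$, it is generated by a field $ax_1\partial_1+\sum_{j\geq2}b_j\partial_j$ with regular coefficients, where some $b_j$ is a unit. Thus the order of $w$ along $P$ does not depend on the coefficient of $P$ in the boundary.

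Since $M$ is ample and $(V,\Delta)$ is klt, we can choose $B$ so that $P$ has a coefficient $\varepsilon>0$ in $B$. Then \eqref{eq-B} holds with $B-\varepsilon P$ in place of $B$ on the right-hand side. It follows that
$\Div_\Delta(w)\cdot\gamma\leq (M-\varepsilon P)\cdot\gamma<M\cdot\gamma$.
\end{proof}

\subsection{Restriction to a boundary divisor}

Let $(Y,E)$ be a $\QQ$-factorial dlt pair with $E$ reduced, and let $S$ be a component of $E$. Then $S$ is normal, and adjunction defines a dlt pair $(S,\Delta_S)$ with $K_S+\Delta_S=(K_Y+E)|_S$. Let $S\to Z$ be a fibration with positive-dimensional fibers. For a general fiber $G$, we set $\Delta_G:=\Delta_S|_G$. The pair $(G,\Delta_G)$ is lc, and it is klt if $E=S$.

\begin{lemm}\label{lem-res}
Let $s$ be a symmetric tensor of degree $m$ on $Y$. On a general fiber $G$, there is a symmetric tensor $w$ of degree at most $m$ such that $\Div_{\Delta_G}(w)-\Div_E(s)|_G$ is $\QQ$-linearly equivalent to an effective divisor.
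\end{lemm}

\begin{proof}
After multiplying $s$ by a rational function, we may assume that $S$ is not a component of $D:=\Div_E(s)$.

We first construct a tensor on $S$. At the generic point of $S$, the kernel of $T_Y(-\log E)|_S\to T_S$ has the canonical generator $e=x_1\partial_1$, where $x_1$ is an equation of $S$. Write $s|_S=e^js'$ with $s'$ not divisible by $e$. The image $u$ of $s'$ is a symmetric tensor of degree $m-j$ on $S$. We claim that
\begin{equation}\label{eq-res}
\Div_{\Delta_S}(u)\geq D|_S .
\end{equation}

Let $P\subset S$ be a prime divisor. By the structure of dlt pairs in codimension two (see \cite[Section 9]{GKKP11} and \cite[Section 3.3]{Kol13}), one of the following holds analytically at a general point of $P$.
\begin{itemize}
\item The pair $(Y,E)$ is $(\CC^n,\{x_1x_2=0\})$, and $P$ has coefficient $1$ in $\Delta_S$. In this case, we set $l:=1$.
\item The pair $(Y,E)$ is the quotient of $(\CC^n,\{x_1=0\})$ by a cyclic group of order $l\geq1$, acting by faithful characters on $x_1$ and $x_2$ and trivially on the other coordinates. The coefficient of $P$ in $\Delta_S$ is $1-1/l$.
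\end{itemize}
In both cases, let $\nu$ be the map from $\CC^n$ to $Y$, with $\widetilde S:=\{x_1=0\}$ lying over $S$. Let $h$ be a meromorphic equation of $\nu^*D$. Since $\nu$ is \'etale in codimension one, $h^{-1}\nu^*s$ is a holomorphic logarithmic tensor. The field $x_1\partial_1$ is part of a frame of the logarithmic tangent bundle. Hence $(h|_{\widetilde S})^{-1}\nu^*u$ is holomorphic on $\widetilde S$, and it is logarithmic along $\{x_2=0\}$ in the first case. The map $\widetilde S\to S$ is given by $y=x_2^l$, and $\partial/\partial x_2=l\,y^{1-1/l}\,\partial/\partial y$. Therefore
\[
\ord_{P,\Delta_S}(u)\geq \frac1l\ord_{x_2}(h|_{\widetilde S}).
\]
The right-hand side is the coefficient of $P$ in $D|_S$, which proves \eqref{eq-res}.

Now let $\mathcal K$ be the space of rational vector fields on $S$ tangent to the fibers over $Z$. Let $k$ be the largest integer such that $u$ lies in the $k$-th power of the ideal generated by $\mathcal K$ in the symmetric algebra. Then $u$ has a non-zero leading term in
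\[
\rmS^k\mathcal K\otimes_{\CC(Z)}\rmS^{m-j-k}\Der_\CC\CC(Z).
\]
Fix coordinates at the generic point of $Z$, expand the leading term in their coordinate fields, and let $w\in\rmS^k\mathcal K$ be a non-zero coefficient.

If a prime divisor $P\subset S$ dominates $Z$, the coordinates of $Z$ and an equation $x_1$ of $P$ form part of a coordinate system at a general point of $P$. In this system, every coefficient of $w$ is a coefficient of $u$ with the same exponent of $\partial_1$. Hence $\ord_{P,\Delta_S}(w)\geq\ord_{P,\Delta_S}(u)$. By generic smoothness and \eqref{eq-res}, the restriction of $w$ to a general fiber $G$ satisfies $\Div_{\Delta_G}(w|_G)\geq D|_G$.
\end{proof}

\subsection{Extension of tensors to dlt models}

\begin{defi}\label{def-model}
A \emph{dlt model} of a normal projective variety $X$ is a projective birational morphism $\mu\colon Y\to X$, with reduced exceptional divisor $E$, such that $(Y,E)$ is $\QQ$-factorial and dlt, and $K_Y+E$ lies in the closure of the movable cone of $Y$ over $X$.
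\end{defi}

Dlt models always exist (cf.\ \cite[Theorem 2.3]{Fuj11}). Indeed, start from a log resolution with its reduced exceptional divisor, and run the log MMP over $X$ with scaling of an ample divisor $H$. If it terminates, the result is a dlt model. Otherwise, the scaling numbers $\lambda_i$ tend to zero by \cite{BCHM10}, and from some model $(Y,E)$ onward every step is a flip. For large $i$, the divisor $K_Y+E+\lambda_iH_Y$ is then the strict transform of a relatively nef divisor under a small map. Letting $i\to\infty$ shows that $Y$ is a dlt model.

If $X$ is lc, a crepant $\QQ$-factorial dlt blow-up \cite[Theorem 3.1]{KK10} is a dlt model. If $X$ is klt, so is a small $\QQ$-factorialization.

\begin{theo}\label{theo-ext}
Let $\mu\colon Y\to X$ be a dlt model of a normal projective variety. Then, for every $m\geq1$,
\[
\mu_*\rmS^{[m]}T_Y(-\log E)=\rmS^{[m]}T_X .
\]
In particular, if $T_X$ is pseudo-effective, then so are $T_Y(-\log E)$ and $T_Y$.
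\end{theo}

\begin{proof}
The left-hand side is contained in the right-hand side. Let $L$ be a Cartier divisor on $X$, and let $s$ be a non-zero section of $\rmS^{[m]}T_X\otimes\OO_X(L)$, regarded as a tensor. We show that $D:=\Div_E(s)+\mu^*L$ is effective. The equality follows on taking $L$ sufficiently ample. The last assertion follows as well, because $\OO_Y(\mu^*L)$ is a subsheaf of an ample line bundle.

Fix very ample divisors $H_X$ on $X$ and $H_Y$ on $Y$. Let $S$ be a component of $E$, and let $G$ be a very general fiber of the Stein factorization of $S\to\mu(S)$. The class of $K_Y+E$ is the limit of a sequence of relatively movable classes, and $G$ lies in none of their relative base loci. Hence $K_G+\Delta_G$ is pseudo-effective. Lemmas~\ref{lem-res} and~\ref{lem-slope}(1) give
\begin{equation}\label{eq-neg}
D|_G\cdot (H_Y|_G)^{\dim G-1}\leq0 .
\end{equation}

We conclude as in the proof of the negativity lemma. Write $D=D_+-D_-$, where $D_\pm$ are effective and have no common component. Since $\mu_*D\geq0$, the divisor $D_-$ is exceptional. Suppose that $D_-\neq0$, and set
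\[
c:=\dim\mu(\Supp D_-),\qquad \beta:=(\mu^*H_X)^c\cdot H_Y^{\dim Y-2-c}.
\]
For a component $S$ of $D_-$, the class $S\cdot\beta$ is zero if $\dim\mu(S)<c$. Otherwise it is a positive multiple of the curve class in \eqref{eq-neg}. Thus $D\cdot D_-\cdot\beta\leq0$.

On the other hand, $D_+\cdot D_-\cdot\beta\geq0$. On a general complete intersection surface of class $\beta$, the map $\mu$ is generically finite, and $D_-$ restricts to a non-zero effective divisor contracted by $\mu$. The Hodge index theorem gives $D_-^2\cdot\beta<0$. Hence $D\cdot D_-\cdot\beta>0$, a contradiction.
\end{proof}

\subsection{A criterion for a Cartier divisor to be klt}

If a function $t$ on a manifold has a critical point, then $s(dt)$ vanishes there to order at least $m$ for every holomorphic symmetric tensor $s$ of degree $m$. Observations of this kind underlie \cite{DPS94,HIM22}, and \cite{MZ26a} applies one on orbifold charts. The next proposition is a substitute that works for all klt singularities.

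\begin{prop}\label{prop-plt}
Let $U$ be a quasi-projective klt variety, let $t\in\OO(U)$, and let $\Phi\subset\OO(U)$ be a finite-dimensional vector space. Assume that for every $m\geq1$ there is a section $s_m\in H^0(U,\rmS^{[m]}T_U)$ such that
\[
\varphi_m:=s_m(dt)\in\Phi\setminus\{0\}.
\]
Then $(U,\Div t)$ is plt. In particular, the scheme $\{t=0\}$ is a disjoint union of klt varieties.
\end{prop}

\begin{proof}
Set $D:=\Div t$. We use the fact that a valuation trivial on $\CC$ takes only finitely many values on $\Phi\setminus\{0\}$.

\emph{Step 1.} Let $U'\to U$ be a small projective birational morphism from a normal variety, and let $z\in U'$ be a zero of $t$. Suppose that $U'$ is smooth or has a quotient singularity at $z$, and take a quasi-\'etale chart $\nu\colon(\CC^n,0)\to(U',z)$. The tensors $\nu^*s_m$ are holomorphic. If $d(\nu^*t)$ vanished at $0$, then $\nu^*\varphi_m$ would have multiplicity at least $m$ at $0$ for every $m$, which is impossible. Thus $\nu^*t$ is a coordinate function, and $(U',\Div t)$ is plt near $z$ by \cite[Proposition 5.20]{KM98}. In particular, $D$ is reduced.

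\emph{Step 2.} By \cite[Theorem 3.1]{KK10}, there is a projective birational morphism $\rho\colon Y\to U$ such that $(Y,D_Y+E)$ is $\QQ$-factorial and dlt, and every component of $E$ has discrepancy at most $-1$ with respect to $(U,D)$. Here $D_Y$ is the strict transform of $D$, and $E$ is the reduced exceptional divisor.

Suppose that $E=0$. If two components of $D_Y$ met, they would meet at a smooth point of $Y$, because the pair is dlt. Step 1 excludes this. So $(Y,D_Y)$ is plt by \cite[Proposition 5.51]{KM98}, and so is $(U,D)$ because $\rho$ is small.

\emph{Step 3.} We assume that $E\neq0$ and derive a contradiction. We first isolate one component of $E$, as in the construction of plt blow-ups (cf.\ \cite{Xu14}). Since $U$ is klt, $K_Y+E-\rho^*K_U$ is effective with support $E$. A $(K_Y+E)$-MMP over $U$ with scaling therefore contracts every component of $E$ by \cite[Theorem 3.4]{Bir12}. Let $\tau\colon Y'\to U'$ be its last divisorial contraction, with exceptional divisor $S$. Then $U'\to U$ is small, $(Y',S)$ is $\QQ$-factorial and plt, and $-(K_{Y'}+S)$ is $\tau$-ample. Write
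\[
K_{Y'}+S=\tau^*K_{U'}+aS .
\]
The discrepancy of $S$ with respect to $(U,D)$ is $a-1-\ord_S t$, so $0<a\leq\ord_S t$.

A klt variety has quotient singularities outside a subset of codimension at least three \cite[Proposition 9.3]{GKKP11}. Hence Step 1 shows that $\tau(S)$ has codimension at least three. Let $G$ be a very general fiber of the Stein factorization of $S\to\tau(S)$. Then $\dim G\geq2$, the pair $(G,\Delta_G)$ is klt, and
\[
M:=-(K_G+\Delta_G)\equiv -aS|_G
\]
is ample. Fix $\gamma$ and $\theta<1$ for $(G,\Delta_G)$ as in Lemma~\ref{lem-slope}(2).

The only divisor of $Y'$ that is exceptional over $U$ is $S$. We can therefore write $\Div_S(s_m)=-p_mS+R_m$, where $R_m$ is effective and does not contain $S$. Since $G$ is very general, it is contained in no $R_m$, and Lemma~\ref{lem-res} applies on $G$ to every $s_m$. We obtain
\[
\frac{p_m}{a}\,M\cdot\gamma\ \leq\ \Div_S(s_m)|_G\cdot\gamma\ \leq\ \theta\,m\,M\cdot\gamma .
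\]
Thus $p_m\leq\theta am$. The form $dt/t$ is logarithmic along $S$, and $\varphi_m=t^ms_m(dt/t)$. Hence
\[
\ord_S\varphi_m\geq m\ord_S t-p_m\geq(1-\theta)am .
\]
The right-hand side is unbounded, which is the desired contradiction.

Finally, the scheme $\{t=0\}$ is Cohen--Macaulay and generically reduced, hence reduced. It is normal and klt by adjunction for the plt pair $(U,D)$; see \cite[Theorem 5.50 and Proposition 5.51]{KM98}.
\end{proof}

\section{MMP for normal varieties with pseudo-effective tangent sheaf}\label{Sec-3}

\subsection{Fibrations onto abelian varieties}

We begin with some known properties of pseudo-effective tangent sheaves.

\begin{lemm}\label{lem-basic}
Let $X$ and $Y$ be normal projective varieties.
\begin{enumerate}
\item Let $X\dashrightarrow Y$ be a fibration, or a birational map whose inverse contracts no divisor. If $T_X$ is pseudo-effective, then so is $T_Y$.
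\item If $\nu\colon Y\to X$ is a quasi-\'etale cover, then $T_X$ is pseudo-effective if and only if $T_Y$ is.
\item If $T_X$ is pseudo-effective and $K_X$ is $\QQ$-Cartier and pseudo-effective, then $K_X\equiv0$. If moreover $X$ is klt, then $X$ is Q-abelian.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is contained in \cite[Propositions 3.1 and 3.2]{Mat23}. Part (3) follows from \cite[Propositions 3.3 and 3.4]{Mat23}, the first of which relies on \cite{Gac22}.

In (2), sections pull back from $X$ to $Y$. Conversely, suppose that $T_Y$ is pseudo-effective, and take an ample $L$ on $X$ such that every $\rmS^{[m]}T_Y\otimes\OO_Y(\nu^*L)$ is generically globally generated. Pushing forward and taking the trace, we obtain a generically surjective map from a direct sum of copies of $\nu_*\OO_Y$ to $\rmS^{[m]}T_X\otimes\OO_X(L)$. It remains to twist by an ample divisor that makes $\nu_*\OO_Y$ globally generated.
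\end{proof}

\begin{theo}\label{theo-flat}
Let $X$ be a projective klt variety with pseudo-effective tangent sheaf, and let $f\colon X\to A$ be a fibration onto an abelian variety. Then $f$ is flat, and every scheme-theoretic fiber is a klt variety. If a general fiber is rationally connected, then so is every fiber.
\end{theo}

\begin{proof}
Set $n:=\dim X$ and $d:=\dim A$; we may assume that $d\geq1$. Let $\Theta$ be the pull-back to $X_\reg$ of a non-zero holomorphic $d$-form on $A$. Take an ample $L$ such that every $\rmS^{[m]}T_X\otimes\OO_X(L)$ is generically globally generated. On $X_\reg$, consider the natural map
\[
(\rmS^mT_X)^{\otimes d}\longrightarrow\rmS^m(\Lambda^dT_X),\qquad
v_1^m\otimes\dots\otimes v_d^m\longmapsto(v_1\wedge\dots\wedge v_d)^m .
\]
Its composite with evaluation at $\Theta$ is non-zero. Hence there are sections $\sigma_m$ of $\rmS^m(\Lambda^dT_X)\otimes\OO_X(dL)$ on $X_\reg$ such that
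\[
\varphi_m:=\sigma_m(\Theta)\in H^0(X,\OO_X(dL))\setminus\{0\}.
\]

Fix $a\in A$. Choose a very general point $b\in A$, so that no $\varphi_m$ vanishes identically on $f^{-1}(b)$. By Bertini's theorem, there is a flag of smooth irreducible closed subvarieties
\[
A=B_0\supset B_1\supset\dots\supset B_{d-1}\supset B_d=\{a\}
\]
with $\dim B_j=d-j$ and $b\in B_{d-1}$. We prove by induction on $j$ that the scheme $V_j:=f^{-1}(B_j)$ is a klt variety of dimension $n-j$. This holds for $j=0$.

Assume that it holds for some $j<d$, and let $x\in V_{j+1}$. Choose algebraic local coordinates $t_1,\dots,t_d$ at $f(x)$ such that $B_j$ is defined by $t_1,\dots,t_j$ and $B_{j+1}$ by $t_1,\dots,t_{j+1}$. We regard them as functions near $x$, where we also trivialize $L$. Contraction with $\bigwedge_{i\neq j+1}dt_i$, multiplied by a suitable unit, gives a map $\iota\colon\Lambda^dT_X\to T_X$ on the smooth locus such that
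\[
dt_i\circ\iota=0\quad(i\neq j+1),\qquad dt_{j+1}\circ\iota=\Theta .
\]
The scheme $V_j$ has codimension $j$ and is defined by $t_1,\dots,t_j$. Therefore, at each smooth point of $V_j$, the variety $X$ is smooth and $T_{V_j}$ is the common kernel of $dt_1,\dots,dt_j$. It follows that $(\rmS^m\iota)(\sigma_m)$ restricts to a section $s_m$ of $\rmS^{[m]}T_{V_j}$ on a neighborhood of $x$ independent of $m$, and
\[
s_m(dt_{j+1})=\varphi_m|_{V_j}.
\]
These functions lie in a fixed finite-dimensional space. They are non-zero because $V_j$ is irreducible and contains $f^{-1}(b)$. By Proposition~\ref{prop-plt}, the scheme $V_{j+1}$ is normal and klt of dimension $n-j-1$ near $x$. It is connected because $f$ is a fibration. This completes the induction.

Thus every fiber is a klt variety of dimension $n-d$. Since $X$ is Cohen--Macaulay and $A$ is smooth, $f$ is flat. For the last assertion, note that rational chain connectedness is preserved under specialization, and that a rationally chain connected projective klt variety is rationally connected \cite{HM07}.
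\end{proof}

\subsection{Lifting quasi-\'etale covers}

The pull-back of a quasi-\'etale cover under a divisorial contraction may ramify along the exceptional divisor. We show that this does not happen for the covers we need.

\begin{prop}\label{prop-lift}
Let $\pi\colon X\dashrightarrow X'$ be a birational map of normal projective varieties whose inverse contracts no divisor, and assume that $T_X$ is pseudo-effective. Let $\widetilde X'\to X'$ be a quasi-\'etale cover with a dominant rational map to an abelian variety $A$. Let $\widetilde X$ be the normalization of $X$ in $\CC(\widetilde X')$. Then no prime divisor of $\widetilde X$ is mapped to a subset of codimension at least two in $A$.
\end{prop}

\begin{proof}
Suppose that $\widetilde P$ is such a divisor, and let $P$ be its image in $X$. Let $R$ be the local ring of $\widetilde X$ at the generic point of $\widetilde P$, with valuation $v$ and uniformizer $y$. Take coordinates $x_1,\dots,x_n$ at the generic point of $P$ with $P=\{x_1=0\}$, and a basis $\omega_1,\dots,\omega_d$ of $H^0(A,\Omega^1_A)$. Consider the following free $R$-modules of rational $1$-forms on $\widetilde X$:
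\[
\Lambda:=\langle\omega_1,\dots,\omega_d\rangle,\qquad
\Omega:=\langle dx_1,\dots,dx_n\rangle,\qquad
\Omega_{\log}:=\langle dx_1/x_1,dx_2,\dots,dx_n\rangle .
\]
The last one is the module of forms with logarithmic poles along $\widetilde P$.

By assumption, there are functions $t_1,t_2$ that are part of a regular system of parameters of $A$ at the generic point of the image of $\widetilde P$. Then $dt_1,dt_2$ are part of a basis of $\Lambda$. They lie in $y\Omega_{\log}$ because $v(t_i)>0$. Choose an $R$-linear combination $\eta_1$ of them, with at least one unit coefficient, in which the $dx_1/x_1$ terms cancel. Then
\[
\eta_1\in y\Omega .
\]
Complete $\eta_1$ to a basis $\eta_1,\dots,\eta_d$ of $\Lambda$, and fix an integer $c\geq0$ with $y^c\Lambda\subset\Omega$.

Take an ample divisor $L$ on $X$, whose support does not contain $P$, such that every $\rmS^{[m]}T_X\otimes\OO_X(L)$ is generically globally generated. A section $s$ of this sheaf defines a tensor on $\widetilde X'$ with poles bounded by the pull-back $L'$ of $\pi_*L$. The forms $\omega_i$ are regular in codimension one on $\widetilde X'$. Hence, for each monomial $\omega^I$ of degree $m$,
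\[
s(\omega^I)\in\Phi:=H^0(\widetilde X',\OO(L')).
\]
The space $\Phi$ is finite-dimensional and independent of $m$.

Let $r_m=\binom{m+d-1}{d-1}$ be the number of these monomials. Since the map to $A$ is dominant, there are sections $s_1,\dots,s_{r_m}$ with $\delta_m:=\det(s_k(\omega^I))_{k,I}\neq0$. Choose an effective divisor $D$ on $\widetilde X$ that bounds the poles of all elements of $\Phi$. Then $\Div(\delta_m)+r_mD\geq0$. Taking degrees with respect to an ample divisor gives
\begin{equation}\label{eq-upper}
v(\delta_m)\leq C\,r_m
\end{equation}
for a constant $C$ independent of $m$.

Replacing the $\omega^I$ by the $\eta^I$ multiplies $\delta_m$ by a unit of $R$. Each entry $s_k(\eta^I)$ is an $R$-linear combination of elements of $\Phi$, so $v(s_k(\eta^I))\geq-C'$ for a constant $C'\geq0$. Since $s_k$ is regular along $P$, we also have
\[
v(s_k(\eta^I))\geq i_1-c(m-i_1),
\]
where $i_1$ is the exponent of $\eta_1$. The right-hand side is at least $m/2$ when $m-i_1\leq m/(2c+2)$. This condition holds for at least $\varepsilon r_m$ monomials, with $\varepsilon>0$ independent of $m$. Hence $v(\delta_m)\geq(\varepsilon m/2-C')\,r_m$, which contradicts \eqref{eq-upper} for large $m$.
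\end{proof}

\subsection{Outcomes of the MMP for normal varieties}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
Let $\mu\colon X_0\to X$ be a dlt model. If $X$ is lc or klt, we choose it as described after Definition~\ref{def-model}, and we take $X_0=X$ if $X$ is $\QQ$-factorial and klt. By Theorem~\ref{theo-ext}, the sheaves $T_{X_0}(-\log E)$ and $T_{X_0}$ are pseudo-effective. The variety $X_0$ is klt because $(X_0,E)$ is $\QQ$-factorial and dlt.

The argument of \cite[Theorem 1.1]{Mat23} now applies. If $K_{X_k}$ is not pseudo-effective, then \cite[Corollary 1.3.3]{BCHM10} provides $\pi_k$ and $f_k$. The varieties $X_k'$ and $X_{k+1}$ are again $\QQ$-factorial and klt, and their tangent sheaves are pseudo-effective by Lemma~\ref{lem-basic}(1). The dimension drops at each stage, so we reach a variety $X_N$ with pseudo-effective canonical divisor. It is Q-abelian by Lemma~\ref{lem-basic}(3).
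\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-alb}]
Take any sequence \eqref{tower} as in Theorem~\ref{theo-main}. A general fiber of $f_k$ is a klt Fano variety, hence rationally connected \cite{HM07}. By \cite{GHS03}, the general fibers of $X_k\dashrightarrow X_N$ are rationally connected. Passing to a Galois closure, write $X_N=A/\Gamma$, where $A$ is an abelian variety and the finite group $\Gamma$ acts freely in codimension one. Then
\begin{equation}\label{eq-q}
q(X)=q(X_N)\leq\dim H^0(A,\Omega_A^1)^\Gamma\leq\dim A\leq\dim X .
\end{equation}
By Lemma~\ref{lem-basic}(2), the bound $q\leq\dim X$ also applies to every quasi-\'etale cover of $X$. Thus $\widehat q(X)\leq\dim X$. From now on, assume that $q(X)=\widehat q(X)$.

The field $\CC(X_N)$ is algebraically closed in $\CC(X_k)$. Let $\widetilde X_k$ and $\widetilde X_k'$ be the normalizations of $X_k$ and $X_k'$ in the field $\CC(X_k)\otimes_{\CC(X_N)}\CC(A)$. They are Galois covers with group $\Gamma$. We show by descending induction on $k$ that these covers are quasi-\'etale, starting from $\widetilde X_N=A$.

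Suppose that $\widetilde X_{k+1}\to X_{k+1}$ is quasi-\'etale. Since $X_k'$ is $\QQ$-factorial and $f_k$ is a Mori fiber space, every vertical prime divisor is the pull-back of a $\QQ$-divisor. In particular, no divisor is mapped into a subset of codimension at least two. Hence $\widetilde X_k'\to X_k'$ is quasi-\'etale. By Proposition~\ref{prop-lift}, every prime divisor of $\widetilde X_k$ has image of codimension at most one in $A$. Its inertia group fixes this image pointwise and is therefore trivial. So $\widetilde X_k\to X_k$ is quasi-\'etale.

It follows that the normalization of $X$ in $\CC(\widetilde X_0)$ is a quasi-\'etale cover of $X$ that dominates $A$. Hence $\dim A\leq\widehat q(X)=q(X)$. By \eqref{eq-q}, the group $\Gamma$ acts trivially on $H^0(A,\Omega^1_A)$, that is, it acts on $A$ by translations. Thus $X_N$ is an abelian variety.

A rational map from a klt variety to an abelian variety is a morphism, since klt singularities are rational. The maps in (2) are therefore fibrations with rationally connected general fiber. In particular, they are the Albanese maps, and Theorem~\ref{theo-flat} completes the proof.
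\end{proof}

\begin{cor}
Let $X$ be a normal projective variety with pseudo-effective tangent sheaf. If $X$ is not uniruled, then $X$ is Q-abelian; in particular, it has quotient singularities.
\end{cor}

\begin{proof}
The divisor $K_{X_0}$ is pseudo-effective by \cite{BDPP13}, so $X_0$ is Q-abelian by Lemma~\ref{lem-basic}(3). A nef and big divisor on an abelian variety is ample. Hence the pull-back by $\mu$ of an ample divisor is ample, and $\mu$ is an isomorphism.
\end{proof}

\subsection{Outcomes of the MMP for log canonical varieties}

The identification of a toric bundle in the following proof adapts arguments for log smooth pairs from \cite{Win04,DLB22}.

\begin{proof}[Proof of Theorem~\ref{theo-lc}]
(1) If $K_X$ is not pseudo-effective, some $K_X$-MMP ends with a Mori fiber space $X'\to Z$ by \cite[Theorem 1.7]{HH20}. The varieties $X'$ and $Z$ are $\QQ$-factorial. Choose an effective divisor $B$ such that $(X',B)$ is lc and $K_{X'}+B\sim_{\QQ}0$ over $Z$. In the canonical bundle formula, the discriminant is effective on $Z$ and has coefficients at most one on every birational model. The moduli part is nef on a sufficiently high model \cite[Theorem 3.6]{FG14}. The negativity lemma then shows that $Z$ is lc. By Lemma~\ref{lem-basic}(1), we can repeat the argument for $Z$. The process stops when the canonical divisor is pseudo-effective, and it is then numerically trivial by Lemma~\ref{lem-basic}(3).

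(2) Suppose first that a quasi-\'etale cover $X'$ contains a principal $(\CC^*)^r$-bundle $p\colon U\to A$ as in the statement. Then $T_U$ is the pull-back of the Atiyah bundle $\mathcal V$, which is an extension of $T_A$ by $\OO_A^{\oplus r}$. Let $L$ be a very ample line bundle on $A$. Each $\rmS^m\mathcal V\otimes L$ is a successive extension of copies of $L$, so it is globally generated because $H^1(A,L)=0$. The line bundle $p^*L$ is a subsheaf of the restriction of an ample line bundle on $X'$, and sections of reflexive sheaves extend from $U$ to $X'$. Hence $T_{X'}$ is pseudo-effective, and so is $T_X$.

Conversely, suppose that $T_X$ is pseudo-effective.

\emph{Step 1.} Let $\mu\colon Y\to X$ be a crepant dlt model. By Theorem~\ref{theo-ext}, the sheaf $\mathcal E:=T_Y(-\log E)$ is pseudo-effective, and its determinant is numerically trivial. A pseudo-effective sheaf with vanishing first Chern class on a projective klt variety becomes locally free and numerically flat after reflexive pull-back to a quasi-\'etale cover \cite[Theorem 1.1]{CDM26}; see also \cite{HP19}. We replace $Y$ by such a cover, and then by a further one with $q(Y)=\widehat q(Y)$. We replace $E$ by its pull-back, and $X$ by its normalization in $\CC(Y)$, which is a quasi-\'etale cover.

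Now $Y$ is klt, the pair $(Y,E)$ is lc, the divisor $E$ is $\mu$-exceptional, and $\mathcal E$ is a numerically flat vector bundle. By Theorem~\ref{theo-alb}, the Albanese map $f\colon Y\to A$ is flat with rationally connected klt fibers.

\emph{Step 2.} A numerically flat bundle on a rationally connected manifold is trivial, by \cite[Theorem 1.18]{DPS94}. Applying this to resolutions of the fibers, we see that $\mathcal E$ is trivial on every fiber. Hence $\mathcal E=f^*\mathcal V$ for the numerically flat bundle $\mathcal V:=f_*\mathcal E$. The differential of $f$ induces a generically surjective map $\mathcal V\to T_A$. It is surjective, because a non-zero section of the numerically flat bundle $\Lambda^{\dim A}\mathcal V^*$ has no zeros \cite[Proposition 1.16]{DPS94}.

Thus local vector fields on $A$ lift to vector fields tangent to $E$. Their flows show that $(Y,E)\to A$ is a holomorphic fiber bundle. Its fiber $(F,E_F)$ is an lc pair, and $T_F(-\log E_F)$ is trivial.

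\emph{Step 3.} Set $r:=\dim F$, and let $T$ be the identity component of $\Aut(F,E_F)$. It has dimension $r$, and it is a linear algebraic group because $H^1(F,\OO_F)=0$. All its orbits in $F^\circ:=F_\reg\setminus E_F$ are open, so it acts transitively on $F^\circ$.

The $1$-forms dual to a basis of the Lie algebra of $T$ extend to logarithmic forms on a log resolution of $(F,E_F)$ by \cite[Theorem 1.5]{GKKP11}. They are therefore closed, and $T$ is commutative. As the action is faithful, $F^\circ\cong T$. An additive factor of $T$ would give a non-zero exact logarithmic $1$-form on a projective manifold, which is impossible. So $T\cong(\CC^*)^r$. The complement of the affine open set $F^\circ$ has pure codimension one, and thus $F^\circ=F\setminus E_F$.

The group $\Aut(F,E_F)/T$ acts faithfully on the cocharacter lattice of $T$ and permutes the rays of the fan of $F$. Hence it is finite. After an \'etale base change of $A$, and the corresponding replacement of $X$, the structure group of $(Y,E)\to A$ reduces to $T$. By GAGA, the torus $T$ then acts algebraically on $Y$, and $U:=Y\setminus E$ is a principal $T$-bundle over $A$.

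\emph{Step 4.} It remains to show that $\mu|_U$ is an open immersion, since $\mu(E)$ has codimension at least two. Otherwise, some irreducible component $W$ of the exceptional locus of $\mu$ meets $U$. The connected group $T$ preserves numerical classes of curves, so it preserves $W$. Hence $W=f^{-1}(B)$ for a subvariety $B\subset A$. For an ample divisor $H$ on $X$, we have $(\mu^*H)^{\dim W}\cdot W=0$. The same then holds for the algebraically equivalent subvarieties $f^{-1}(B+a)$, where $a\in A$. These subvarieties cover $Y$, which contradicts the birationality of $\mu$.
\end{proof}

We finish with an example in which $r>0$. It shows that \cite[Theorem 1.1]{Mat23} becomes false if ``klt'' is simply replaced by ``lc''.

\begin{ex}\label{ex-join}
Let $n\geq3$. Choose non-isogenous abelian varieties $A_1$ and $A_2$ of positive dimension and Picard number one such that $A:=A_1\times A_2$ has dimension $n-1$. Let $L_i$ be the pull-back to $A$ of a symmetric very ample line bundle on $A_i$, and set $Y:=\mathbb P(L_1\oplus L_2)$.

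The tautological line bundle defines a birational morphism $Y\to X'$ onto the normalization of the join of $A_1$ and $A_2$. It contracts the two natural sections $E_1$ and $E_2$ onto $A_1$ and $A_2$. It is an isomorphism on their complement $U$, which is the $\CC^*$-bundle associated with $L_1\otimes L_2^{-1}$. Since $K_Y+E_1+E_2\sim0$, the variety $X'$ is lc but not klt, and $K_{X'}\sim0$.

The involution $-1$ of $A$ lifts to $Y$ and to $X'$. Its fixed locus in $U$ has dimension at most one, so the quotient map $X'\to X$ is quasi-\'etale. The space $\Cl(X)_\QQ$ is the invariant part of
\[
\Pic(U)_\QQ=\Pic(A)_\QQ\big/\QQ\,[L_1\otimes L_2^{-1}].
\]
This part is one-dimensional, because $-1$ acts by inversion on $\Pic^0(A)$ and $A$ has Picard number two. Thus $X$ is a $\QQ$-factorial lc variety of Picard number one with $K_X\equiv0$, and $T_X$ is pseudo-effective by Theorem~\ref{theo-lc}(2). No step of the $K_X$-MMP can be performed on $X$. Yet $X$ is not Q-abelian, since it is not klt.
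\end{ex}

\begin{thebibliography}{BCHM10}

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[CDM26]{CDM26} J.~Cao, Y.~Deng, and S.~Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

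\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[DLB22]{DLB22} S.~Druel and F.~Lo~Bianco, \emph{Numerical characterization of some toric fiber bundles}, Math. Z. \textbf{300} (2022).

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A \textbf{87} (2011), 25--30.

\bibitem[FG14]{FG14} O.~Fujino and Y.~Gongyo, \emph{On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier \textbf{64} (2014), 1721--1735.

\bibitem[Gac22]{Gac22} C.~Gachet, \emph{Positivity of the cotangent sheaf of singular Calabi--Yau varieties}, Math. Res. Lett. \textbf{29} (2022).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

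\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~J.~Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[HM07]{HM07} C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HH20]{HH20} K.~Hashizume and Z.~Hu, \emph{On minimal model theory for log abundant lc pairs}, J. Reine Angew. Math. \textbf{767} (2020), 109--159.

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019), 395--419.

\bibitem[HIM22]{HIM22} G.~Hosono, M.~Iwai, and S.~Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu \textbf{21} (2022), 1801--1830.

\bibitem[IMZ23]{IMZ23} M.~Iwai, S.~Matsumura, and G.~Zhong, \emph{Positivity of tangent sheaves of projective varieties -- the structure of MRC fibrations}, arXiv:2309.09489.

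\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Mat23]{Mat23} S.~Matsumura, \emph{On the minimal model program for projective varieties with pseudo-effective tangent sheaf}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 22.

\bibitem[MZ26a]{MZ26a} S.~Matsumura and G.~Zhong, \emph{A note on compact K\"ahler varieties with pseudo-effective tangent sheaf}, arXiv:2609.07069.

\bibitem[MZ26b]{MZ26b} S.~Matsumura and G.~Zhong, \emph{Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

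\bibitem[Ou23]{Ou23} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. \textbf{304} (2023); arXiv:1703.03175.

\bibitem[Win04]{Win04} J.~Winkelmann, \emph{On manifolds with trivial logarithmic tangent bundle}, Osaka J. Math. \textbf{41} (2004), 473--484.

\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
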